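\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}^3}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Hred}{H_{\mathrm{red}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Conjugation, exact triangles, and Whitehead doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hedden and Kirk that the Whitehead doubles of a rapidly growing sequence of torus knots are independent in the smooth concordance group. The obstruction comes from the conjugation symmetry of Heegaard Floer homology, and the main step is a parity argument in one surgery exact triangle.
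\end{abstract}

\maketitle

\section{Introduction}

Two oriented knots are \emph{concordant} when they form the two ends of a smooth annulus in $S^3\times[0,1]$. Connected sum makes the concordance classes into an abelian group $\mathcal C$, and a family of knots is \emph{independent} when it satisfies no nontrivial linear relation in $\mathcal C$.

Let $D(K)$ be the positively clasped untwisted Whitehead double of $K$. It is always topologically slice \cite{FQ}, but it is conjectured to be smoothly slice only when $K$ is \cite[Problem 1.38]{Kirby}. Hedden and Kirk conjectured further that $D$ carries independent families to independent families. As evidence they proved the following, using $SO(3)$ instantons \cite[Theorems 1 and 4.5]{HK}.

\medskip
\noindent{\bf Theorem 1.} {\em Let $(p_n,q_n)$ be a sequence of pairs of coprime integers, all at least $2$, such that
\begin{equation}\label{eq:HK}
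p_nq_n(2p_nq_n-1)>p_{n-1}q_{n-1}(4p_{n-1}q_{n-1}-1).
\end{equation}
Then the knots $D(T_{p_n,q_n})$ are independent. In particular, the knots $D(T_{2,2^n-1})$, $n\ge2$, are independent.}
\medskip

This article gives a short proof of Theorem 1, and the proof yields somewhat more. The doubles of nontrivial positive torus knots $T_i$ are independent as soon as the integers $\Upsilon_{T_i}(1)$ are distinct. Thus the products $p_nq_n$ need only grow by a factor of about $9/8$, where \eqref{eq:HK} asks for $\sqrt2$. This is Theorem \ref{thm:main}.

Like Hedden and Kirk, we pass to the double branched cover $\Sigma(D(K))$. To a homology sphere $Y$ we attach an integer $\rho(Y)\geq 0$, which measures how far a generator of $HF^-(Y)$ modulo torsion is from being conjugation invariant. It is a homology cobordism invariant, and its value on a connected sum is at most its largest value on a summand. Upper bounds for $\rho$ come from the $U$-torsion of Floer homology and require no knowledge of the conjugation action. All that we need to know about that action is contained in the next statement, in which $d$ is the Ozsv\'ath--Szab\'o correction term.

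\medskip
\noindent{\bf Theorem \ref{thm:key}.} {\em If $Y$ is $\frac12$-surgery on a knot in $S^3$, then $\rho(Y)=0$ and $\rho(-Y)\ge -\frac12 d(Y)$. This applies to $Y=\Sigma(D(K))$ for every knot $K$.}
\medskip

Its proof takes two paragraphs. The $-\frac12$ and $+\frac12$ surgeries on a knot form an exact triangle with $\RP$. The cobordism between the two surgeries is not spin, so its $\mathrm{Spin}^c$ structures come in conjugate pairs, and the map it induces has odd degree. A diagram chase does the rest.

There are two other approaches to results of this kind. Nozaki, Sato and Taniguchi \cite[Theorem 1.12]{NST} used filtered instanton homology to prove that $\{D(T_{p,np+q})\}_{n\ge0}$ is independent. The closest work to ours is that of Dai, Hedden, Mallick and Stoffregen \cite{DHMS}, who proved that the knots $D(T_{2,2k+1})$ span a $\Z^\infty$ summand of $\mathcal C$ and noted that their method extends to certain other torus knots. The plan of studying conjugation on $\Sigma(D(K))$ through its description as a $\frac12$-surgery is theirs. They rely on the involutive surgery formula of Hendricks, Hom, Stoffregen and Zemke \cite{HHSZ}, and the statement of Theorem \ref{thm:key} follows from \cite[Proposition 1.7(3)]{HHSZ}. Our contribution is to prove it directly, without that formula, and to reach Theorem 1 from it without computing any involution.

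Several other ideas have precedents. Hendricks, Hom and Lidman \cite{HHL} used the order of $U$-torsion, together with conjugation, to obstruct homology cobordisms. Our independence criterion is modelled on the one for the invariant $r_0$ in \cite{NST}, which descends from \cite{Furuta,FS}. The special role of the non-spin cobordism in a surgery triangle, and its consequences for even surgeries, appear in Lin's work on $\mathrm{Pin}(2)$-monopole Floer homology \cite{Lin1,Lin2}. Conjugation is also combined with the ordinary exact triangle in \cite{LLP}.

\medskip
\noindent{\bf Outline:} Section \ref{sec:obstruction} defines $\rho$ and derives the independence criterion. Section \ref{sec:covers} describes the branched covers and their exact triangle. Section \ref{sec:proof} computes $\rho$ and proves Theorem 1. Section \ref{sec:compare} compares the argument with the earlier ones.

\section{The conjugation obstruction}\label{sec:obstruction}

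\subsection{Facts from Floer theory}

Manifolds are smooth and oriented, ``homology sphere'' means integer homology $3$-sphere, and $\F=\Z/2$. For a rational homology sphere $Y$, write $H(Y)$ for $HF^-(Y)$ with coefficients in $\F[[U]]$, summed over all $\mathrm{Spin}^c$ structures. The variable $U$ has degree $-2$, and we normalize the grading so that the generator of $H(S^3)=\F[[U]]$ has degree $0$. We use five general properties of the theory.

\begin{enumerate}
\item[(F1)] \emph{Structure} \cite{OSprop,OSabs}. If $Y$ is a homology sphere, then $H(Y)$ is $\Z$-graded. It is the direct sum of a finite-dimensional torsion module $\Hred(Y)$ and a copy of $\F[[U]]$ generated in an even degree $d(Y)$. The integer $d$ is additive under connected sum, changes sign with the orientation, and is invariant under rational homology cobordism. As ungraded modules, both $\Hred(Y)$ and $\Hred(-Y)$ are isomorphic to the quotient of $HF^+(Y)$ by its tower $\F[U,U^{-1}]/U\F[U]$. The module $H(\RP)$ is free on two generators, of degrees $\pm\frac14$.

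\item[(F2)] \emph{Cobordisms} \cite{OSfour}, \cite[Section 9]{OSabs}. A $\mathrm{Spin}^c$ cobordism $(W,\s)$ from $Y$ to $Y'$ induces a module map $F_{W,\s}\colon H(Y)\to H(Y')$ of degree
\[
\tfrac14\big(c_1(\s)^2-2\chi(W)-3\sigma(W)\big).
\]
It maps the summand of $\s|_Y$ to that of $\s|_{Y'}$ and vanishes on the other summands. If $b_1(W)=b_2^+(W)=0$, the map between these two summands becomes an isomorphism when $U$ is inverted.

\item[(F3)] \emph{Conjugation} \cite[Theorem 3.6]{OSfour}, \cite[Section 2]{HM}. There is a module involution $\iota$ of $H(Y)$, of degree zero, such that $F_{W,\bar\s}=\iota F_{W,\s}\,\iota$.

\item[(F4)] \emph{Connected sums} \cite[Section 6]{OSprop}, \cite[Theorem 1.1]{HMZ}. For homology spheres $Y$ and $Y'$, the K\"unneth map $H(Y)\otimes_{\F[[U]]} H(Y')\to H(Y\#Y')$ preserves degree, becomes an isomorphism when $U$ is inverted, and intertwines $\iota\otimes\iota$ with $\iota$.

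\item[(F5)] \emph{Exact triangle} \cite[Section 9]{OSprop}, and \cite[Section 2]{MOz} for these coefficients. Let $Y_0$ and $Y_1$ be the surgeries on a knot in $Y$ with framings $\lambda$ and $\lambda+\mu$, where $\mu$ is the meridian. There is an exact sequence
\[
\cdots\to H(Y)\to H(Y_0)\to H(Y_1)\to H(Y)\to\cdots
\]
in which each map is $\sum_\s F_{W,\s}$ for the corresponding $2$-handle cobordism $W$.
\end{enumerate}

Let $Y$ be a homology sphere. Call an element of $H(Y)$ \emph{even} or \emph{odd} if all its homogeneous components have degree of that parity. By (F1), every odd element is torsion. Also $z+\iota z$ is torsion for every $z$, because the only graded automorphism of $H(Y)/\Hred(Y)\cong\F[[U]]$ is the identity.

\subsection{The invariant and its cobordism properties}

\begin{definition}
Let $Y$ be a homology sphere. A \emph{top class} is a non-torsion element of $H(Y)$ that is homogeneous of degree $d(Y)$. Set
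\[
\rho(Y)=\min\{k\ge0 \mid U^k(x+\iota x)=0\text{ for some top class }x\}.
\]
\end{definition}

\begin{prop}\label{prop:rho}
Let $Y$ and $Y'$ be homology spheres.
\begin{enumerate}
\item If $U^k\Hred(Y)=0$, then $\rho(\pm Y)\le k$.
\item If $Y$ and $Y'$ are $\Z/2$-homology cobordant, then $\rho(Y)=\rho(Y')$.
\item $\rho(Y\#Y')\le\max\{\rho(Y),\rho(Y')\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) holds because $x+\iota x$ is torsion and $\Hred(-Y)\cong\Hred(Y)$.

A $\Z/2$-homology cobordism $W$ from $Y$ to $Y'$ is spin, so it carries a $\mathrm{Spin}^c$ structure with $\s=\bar\s$. By (F1)--(F3), the map $F_{W,\s}$ takes top classes to top classes and commutes with $\iota$. Hence $\rho(Y')\le\rho(Y)$, and (2) follows by symmetry.

If $x$ and $x'$ are top classes for $Y$ and $Y'$, then $x\otimes x'$ gives a top class for $Y\#Y'$ by (F4). Part (3) follows from the identity
\[
x\otimes x'+\iota x\otimes\iota x'=(x+\iota x)\otimes x'+\iota x\otimes(x'+\iota x').\qedhere
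\]
\end{proof}

Let $\Theta_{\Z/2}$ denote the $\Z/2$-homology cobordism group.

\begin{theorem}\label{thm:criterion}
Let $\{Y_i\}$ be homology spheres with $\rho(Y_i)=0$ for all $i$. If the integers $\rho(-Y_i)$ are positive and distinct, then the $Y_i$ are linearly independent in $\Theta_{\Z/2}$.
\end{theorem}

\begin{proof}
Suppose that $n_1Y_1+\dots+n_mY_m=0$ with $m\geq1$ and every $n_i\ne0$. After reindexing, and changing all signs if necessary, we may assume that $\rho(-Y_m)$ is the largest of the $\rho(-Y_i)$ and that $n_m>0$. Then
\[
-Y_m=(n_m-1)Y_m+\sum_{i<m}n_iY_i\quad\text{in }\Theta_{\Z/2}.
\]
The right side is a connected sum of copies of $S^3$, of $Y_m$, and of $\pm Y_i$ with $i<m$. On each of these $\rho$ is smaller than $\rho(-Y_m)$. This contradicts parts (2) and (3) of Proposition \ref{prop:rho}.
\end{proof}

\section{Branched covers of Whitehead doubles as surgeries}\label{sec:covers}

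\subsection{Preliminaries}

Write $\Sigma(K)$ for the double cover of $S^3$ branched over $K$, and $S^3_r(K)$ for $r$-surgery on $K$. The double cover of $B^4$ branched over a slice disk is a $\Z/2$-homology ball \cite[Lemma 2]{CG}, so $\Sigma$ defines a homomorphism $\mathcal C\to\Theta_{\Z/2}$.

If $K^r$ denotes the reverse of $K$, there is a well-known diffeomorphism
\begin{equation}\label{eq:cover}
\Sigma(D(K))\cong S^3_{1/2}(K\#K^r);
\end{equation}
see \cite{MO}. To recall why, note that $D(K)$ bounds the plumbing of an untwisted annulus with core $K$ and a positive Hopf band. Applied to this surface, the method of Akbulut and Kirby \cite{AK} presents $\Sigma(D(K))$ as surgery on $K\#K^r$ with framing $0$ and on a meridian with framing $-2$. A slam dunk gives \eqref{eq:cover}.

\subsection{Three cobordisms}

Fix any knot $J\subset S^3$ and put $Y_\pm=S^3_{\pm1/2}(J)$.

\begin{lemma}\label{lem:triangle}
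There is a module map $\Phi\colon H(Y_-)\to H(Y_+)$ that reverses parity, such that $F=\Phi+\iota\Phi\iota$ has the following properties.
\begin{enumerate}
\item Every element of $\ker F$ is even and is supported in degrees $\le0$.
\item The image of $F$ contains every torsion element of $H(Y_+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Surgery on a meridian of $J$ with framing $2$ gives $\RP$. By a slam dunk, further surgery on $J$ with framing $n$ gives $S^3_{n-1/2}(J)$. Taking $n=0$ and $n=1$ in (F5), we get an exact sequence
\[
H(\RP)\xrightarrow{\ E\ }H(Y_-)\xrightarrow{\ F\ }H(Y_+)\xrightarrow{\ G\ }H(\RP).
\]
The cobordism $W_E$ that induces $E$ is the $0$-framed handle along $J$. The cobordism $W_F$ that induces $F$ is a $(-1)$-framed handle along a second meridian of $J$. The successive linking matrices
\[
(2),\qquad
\begin{pmatrix}2&1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}2&1&0\\1&0&1\\0&1&-1\end{pmatrix}
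\]
have signatures $1$, $0$, $1$. So $\sigma(W_E)=-1$ and $\sigma(W_F)=1$. Both cobordisms have $b_1=0$ and $b_2=\chi=1$.

The ends of $W_F$ are homology spheres, so $H^2(W_F;\Z)=\Z$ with intersection form $\langle1\rangle$. Its $\mathrm{Spin}^c$ structures $\s_k$ are therefore indexed by the odd integers $k=c_1(\s_k)$, and $\bar\s_k=\s_{-k}$. The map $F_{W_F,\s_k}$ has degree $(k^2-5)/4$, which is odd. It vanishes for large $|k|$, since $H(Y_-)$ is finitely generated and the degrees in $H(Y_+)$ are bounded above. Put $\Phi=\sum_{k>0}F_{W_F,\s_k}$. Then $\Phi$ reverses parity, and $F=\Phi+\iota\Phi\iota$ by (F3).

The cobordism $W_E$ is negative definite. By (F2), each $F_{W_E,\s}$ kills one generator of $H(\RP)$ and sends the other to a homogeneous non-torsion element, whose degree is at most $\frac14+\frac14(0-2+3)=\frac12$. That degree is even by (F1), so it is at most $0$. As $\ker F=\operatorname{im}E$, this proves (1).

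Finally, $H(\RP)$ is free, so $G$ kills all torsion. This proves (2).
\end{proof}

\section{The invariant $\rho$ and the proof of Theorem 1}\label{sec:proof}

\subsection{Conjugation on $\Sigma(D(K))$}

We first treat an arbitrary companion.

\begin{theorem}\label{thm:key}
If $Y$ is $\frac12$-surgery on a knot in $S^3$, then $\rho(Y)=0$ and $\rho(-Y)\ge -\frac12 d(Y)$. This applies to $Y=\Sigma(D(K))$ for every knot $K$.
\end{theorem}

\begin{proof}
The last sentence follows from \eqref{eq:cover}. Since $-Y$ is $-\frac12$-surgery on the mirror knot, it suffices to show that $\rho(Y_+)=0$ and $\rho(Y_-)\ge\frac12d(Y_-)$ for every $J$. The map $F=\Phi+\iota\Phi\iota$ of Lemma \ref{lem:triangle} reverses parity, commutes with $\iota$, and satisfies
\begin{equation}\label{eq:norm}
Fy=(1+\iota)\Phi y\qquad\text{whenever }\iota y=y.
\end{equation}

Let $x\in H(Y_+)$ be a top class. The element $(1+\iota)x$ is even and torsion, so by Lemma \ref{lem:triangle}(2) it equals $Fy$ for some odd $y$. Then $F(1+\iota)y=(1+\iota)^2x=0$. Since $(1+\iota)y$ is odd, it vanishes by Lemma \ref{lem:triangle}(1). Now \eqref{eq:norm} gives $(1+\iota)x=(1+\iota)\Phi y$, so $x+\Phi y$ is fixed by $\iota$. The element $y$ is odd and hence torsion, so $\Phi y$ is torsion too. The component of $x+\Phi y$ in degree $d(Y_+)$ is therefore a top class fixed by $\iota$, and $\rho(Y_+)=0$.

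Next let $k=\rho(Y_-)$. Multiplying a suitable top class by $U^k$ gives a non-torsion element $x\in H(Y_-)$ of degree $d(Y_-)-2k$ with $\iota x=x$. The element $\Phi x$ is odd and hence torsion, so $\Phi x=Fz$ for some $z$. By \eqref{eq:norm},
\[
Fx=(1+\iota)Fz=F(1+\iota)z.
\]
Thus $x+(1+\iota)z$ lies in $\ker F$. Its component in the degree of $x$ is nonzero, because $(1+\iota)z$ is torsion. Lemma \ref{lem:triangle}(1) gives $d(Y_-)-2k\le0$.
\end{proof}

\subsection{Torus knot companions}

Conjugation plays no further part. What remains is to find $d$ and to bound the torsion, which is a calculation in ordinary knot Floer homology.

We regard the knot Floer complex of $J$ as a free complex $C(J)$ over $R=\F[\cU,\cV]$, where $\cU$ and $\cV$ have (Maslov, Alexander) bidegrees $(-2,-1)$ and $(0,1)$. It satisfies $C(J\#J')\simeq C(J)\otimes_R C(J')$ \cite[Theorem 7.1]{OSknot}. Its part in Alexander grading $s$ is the usual complex $A_s^-$ over $\F[U]$, where $U=\cU\cV$. By definition, $-2V_0(J)$ is the largest degree of a homogeneous non-torsion element of $H_*(A_0^-)$. Ni and Wu \cite[Proposition 1.6]{NW} showed that
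\begin{equation}\label{eq:NW}
d(S^3_{1/2}(J))=-2V_0(J).
\end{equation}

\begin{lemma}\label{lem:cone}
Suppose that $H_*(C(J))$ lies in even Maslov degrees and that its $U$-torsion is killed by $U^{V_0(J)}$. Then $U^{V_0(J)}$ kills $\Hred(S^3_{1/2}(J))$.
\end{lemma}

\begin{proof}
Put $A_s^+=A_s^-[U^{-1}]/UA_s^-$. The homology of $A_s^-[U^{-1}]$ is $\F[U,U^{-1}]$, in even degrees. By the long exact sequence, the even part of $H_*(A_s^+)$ is a tower, and the odd part is isomorphic to the torsion of $H_*(A_s^-)$.

We apply the rational surgery formula \cite{OSrat}, in the form recorded in \cite[Section 3.1]{Gai}. It identifies the module $HF^+(S^3_{1/2}(J))$ with the kernel of a module map
\[
\bigoplus_{n\in\Z}H_*(A^+_{\lfloor n/2\rfloor})\longrightarrow\bigoplus_{n\in\Z}HF^+(S^3)
\]
whose components preserve the parity of the Maslov degree. On the sum of the towers, the kernel of this map is the direct sum of one tower and of modules $\F[U]/U^j$ with $j\le V_0(J)$ \cite[Corollary 14]{Gai}. The odd parts map to zero, since $HF^+(S^3)$ is even. Hence $\Hred(S^3_{1/2}(J))$ is the direct sum of these cyclic modules and the odd parts, and $U^{V_0(J)}$ kills all of them.
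\end{proof}

For a positive torus knot $T$, put $v(T)=-\Upsilon_T(1)$, where $\Upsilon$ is the invariant of \cite{OSS}.

\begin{theorem}\label{thm:torus}
If $T$ is a positive torus knot, then $\rho(-\Sigma(D(T)))=v(T)$.
\end{theorem}

\begin{proof}
The complex $C=C(T)$ is a staircase \cite{OSlens,OSS}. That is, there are integers $0=a_0<\dots<a_m$ and $b_i=a_{m-i}$ such that $C=(C_1\xrightarrow{\partial}C_0)$, where $C_0$ has basis $x_0,\dots,x_m$, $C_1$ has basis $y_1,\dots,y_m$, the generator $x_i$ has the bidegree of $\cU^{a_i}\cV^{b_i}$, and
\[
\partial y_i=\cU^{a_i-a_{i-1}}x_{i-1}+\cV^{b_{i-1}-b_i}x_i.
\]
Setting $\epsilon(x_i)=\cU^{a_i}\cV^{b_i}$, we recognize the standard free resolution
\[
0\to C_1\xrightarrow{\ \partial\ }C_0\xrightarrow{\ \epsilon\ }I\to0
\]
of the ideal $I\subset R$ generated by these monomials. By \cite[Theorem 1.15]{OSS}, $\Upsilon_T(1)$ is the largest difference between the Maslov and Alexander gradings of an $x_i$. So $v=v(T)=\min_i(a_i+b_i)$ is the least total degree of a monomial in $I$.

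Choose $\cU^a\cV^b\in I$ with $a+b=v$. By symmetry $\cU^b\cV^a\in I$, so the product $U^v$ lies in $I^2\subset I$. No lower power of $U$ lies in $I^2$, since monomials in $I^2$ have total degree at least $2v$.

As $C$ is free, $C\otimes_RC$ is quasi-isomorphic to $I\otimes_RC=(IC_1\to IC_0)$. The differential of this complex is a restriction of $\partial$ and so is injective. Thus
\[
H_*(C(T\#T))\cong IC_0/\partial(IC_1),
\]
which lies in even degrees. The map $\epsilon$ sends this module onto the torsion-free module $I^2$, preserving bidegrees. A class in the kernel is represented by some $\partial c$ with $c\in C_1$, and it is killed by $U^v$ because $U^vc\in IC_1$. So the $U$-torsion is killed by $U^v$, and the quotient by it is $I^2$. The part of $I^2$ in Alexander grading $0$ is $U^v\F[U]$, whence $V_0(T\#T)=v$.

Torus knots are reversible, so $Y=\Sigma(D(T))$ is $S^3_{1/2}(T\#T)$. Theorem \ref{thm:key} and \eqref{eq:NW} give $\rho(-Y)\ge v$. Lemma \ref{lem:cone} and Proposition \ref{prop:rho}(1) give $\rho(-Y)\le v$.
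\end{proof}

Evaluating the formulas of \cite[Propositions 2.1 and 2.2]{FK} at $t=1$ gives, for coprime $0<p<q$,
\begin{equation}\label{eq:FK}
v(T_{p,q})=v(T_{p,q-p})+\lfloor p^2/4\rfloor.
\end{equation}

\begin{lemma}\label{lem:bounds}
For coprime $p,q\ge2$ we have $\frac29(pq-3)\le v(T_{p,q})\le\frac14(pq-2)$.
\end{lemma}

\begin{proof}
Assume that $p<q$ and induct on $pq$. If $q=p+1$, then $v(T_{p,q})=\lfloor p^2/4\rfloor$ and the upper bound is clear. The excess over the lower bound is $\frac1{36}(p-3)(p-5)$ for odd $p$ and $\frac1{36}((p-4)^2+8)$ for even $p$, which is nonnegative in both cases. If $q\ge p+2$, the bounds hold for $(p,q-p)$. Passing to $(p,q)$ raises the product by $p^2$ and raises $v$ by $\lfloor p^2/4\rfloor$, which lies between $\frac29p^2$ and $\frac14p^2$ because $p\geq2$.
\end{proof}

The following statement contains Theorem 1.

\begin{theorem}\label{thm:main}
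Let $(p_n,q_n)$ be pairs of coprime integers, all at least $2$. If the integers $v(T_{p_n,q_n})$ are distinct, then the knots $D(T_{p_n,q_n})$ are independent. This is the case whenever
\begin{equation}\label{eq:growth}
8\,p_nq_n>9\,p_{n-1}q_{n-1}+6
\end{equation}
for all $n$, and in particular whenever \eqref{eq:HK} holds for all $n$.
\end{theorem}

\begin{proof}
Let $Y_n=\Sigma(D(T_{p_n,q_n}))$. By Theorems \ref{thm:key} and \ref{thm:torus}, $\rho(Y_n)=0$ and $\rho(-Y_n)=v(T_{p_n,q_n})$, and the latter is positive by Lemma \ref{lem:bounds}. Theorem \ref{thm:criterion} shows that the $Y_n$ are independent in $\Theta_{\Z/2}$. Since $\Sigma$ is a homomorphism, the knots are independent in $\mathcal C$.

Write $N=p_{n-1}q_{n-1}$ and $N'=p_nq_n$. Inequality \eqref{eq:growth} says that $\frac29(N'-3)>\frac14(N-2)$, so by Lemma \ref{lem:bounds} it makes $v(T_{p_n,q_n})$ strictly increasing. Inequality \eqref{eq:HK} forces $N'>N$, and then
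\[
2N'^2>4N^2+(N'-N)>4N^2.
\]
Hence $8N'>8\sqrt2\,N>11N>9N+6$, since $N\geq6$.
\end{proof}

By \eqref{eq:FK} we have $v(T_{2,2k+1})=k$, so the doubles of all the knots $T_{2,2k+1}$ with $k\ge1$ are independent. These include the knots $T_{2,2^n-1}$ of Theorem 1. Likewise $v(T_{p,np+q})=v(T_{p,q})+n\lfloor p^2/4\rfloor$, which recovers \cite[Theorem 1.12]{NST}.

\section{Comparison with earlier proofs}\label{sec:compare}

The proof in \cite{HK} builds instanton moduli spaces on $4$-manifolds with cylindrical ends and follows their reducible points through definite cobordisms. To obtain compactness, it then analyzes the flat connections on $\Sigma(D(T_{p,q}))$ and bounds their Chern--Simons invariants. The approach of \cite{NST} organizes such arguments around the invariant $r_0$, but it must first construct filtered instanton homology and prove a connected sum inequality for it. The corresponding formal properties of $\rho$ take a few lines, and the values of $\rho$ are found exactly.

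The proof in \cite{DHMS} works with the Floer chain complex and its homotopy involution up to local equivalence. It obtains that involution from the involutive mapping cone formula, whose proof is the main work of \cite{HHSZ}. We use neither that formula, nor the involution on the knot Floer complex, nor the algebra of local equivalence classes. Their place is taken by Lemma \ref{lem:triangle} and the two diagram chases of Theorem \ref{thm:key}. The only facts about conjugation that we import are (F3) and (F4), which also underlie \cite{DHMS}. The heavier machinery does give more: it produces direct summands of $\mathcal C$ and handles many other patterns.

Hedden and Kirk \cite[Section 5]{HK} explained why $\tau$ and the correction terms were unlikely to prove their theorem. The argument above is consistent with this. The number that separates the knots is just a correction term, $v(T)=-\frac12d(\Sigma(D(T)))$, and as a homomorphism to $\Z$ it detects only rank one. Conjugation shows that the same number is also an order of $U$-torsion. Torsion orders are bounded under connected sum by a maximum instead of a sum, so no number of smaller doubles can cancel a larger one.

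\end{document}
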